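\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\E{\mathcal E}
\def\D{\mathcal D}
\def\V{\mathcal V}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\Q{\mathcal Q}
\def\B{\mathcal B}
\def\K{\mathcal K}
\def\II{\mathrm{II}}
\def\div{\operatorname{div}}
\def\Re{\operatorname{Re}}

\title{\bf EXISTENCE OF IMMERSED MINIMAL H-BUBBLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for conformal spheres in $\R^3$ with prescribed mean curvature $H\in C^1(\R^3)$, assuming that the mountain pass level lies below the energy of the round spheres at infinity. If $|p|\,|\nabla H(p)\cdot p|\le1$, a sphere of least energy exists, and every such sphere is immersed. The constant $1$ is optimal. We also obtain an immersed sphere when, on a bounded region of any size, the radial derivative is controlled from below only. With no condition on $\nabla H$, we obtain a possibly branched sphere for almost every admissible multiple of $H$.
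\end{abstract}

\section{Introduction}

Finding a closed surface of given genus whose mean curvature is a given function of the position is a classical question, listed by Yau as Problem 59 in \cite{Yau}. For nonzero constant curvature, the only solutions of genus zero are round spheres and their branched coverings \cite{BC}. For variable curvature, variational methods meet three obstacles: approximate solutions may drift to infinity, their area may be unbounded, and their limit may have branch points.

Given $H\in C^1(\R^3)\cap L^\infty$, an \emph{$H$-bubble} is a nonconstant solution of
\begin{equation}\label{pb}
\Delta\omega=2H(\omega)\,\omega_x\wedge\omega_y\ \text{ in }\R^2,\qquad\int_{\R^2}|\nabla\omega|^2<+\infty .
\end{equation}
It extends to a conformal branched immersion of $\S^2=\R^2\cup\{\infty\}$ with mean curvature $H$. We denote the set of $H$-bubbles by $\B_H$. They are the nonconstant critical points of
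$$
\E_H(u)=\frac12\int|\nabla u|^2+2\int Q(u)\cdot u_x\wedge u_y,\qquad\div Q=H .
$$
Set
$$
M_H=\sup_{p\in\R^3}|p|\,|\nabla H(p)\cdot p|,\qquad
c_H=\inf_{0\ne u\in C_c^\infty(\R^2,\R^3)}\ \sup_{s>0}\E_H(su).
$$
Any other point could serve as the origin. Caldiroli and Musina \cite{CM02} proved that if
\begin{equation}\label{CM}
M_H<1,\qquad H(p)\to H_\infty\text{ as }|p|\to\infty,\qquad c_H<\frac{4\pi}{3H_\infty^2},
\end{equation}
then $\E_H$ has a minimum on $\B_H$, equal to $c_H$. Their minimizer may have branch points.

Later work treated perturbations of such curvatures \cite{CM04}, some cases in which the last inequality in \eqref{CM} fails \cite{CM11}, and volume constrained problems, where the curvature is prescribed up to a Lagrange multiplier \cite{Ca,CI}. Mazurowski \cite{Ma} and Stryker \cite{Str} found closed almost embedded surfaces under weaker conditions on $\nabla H$, with no control on the genus. In closed manifolds, Cheng and Zhou \cite{CZ} and Gao and Zhu \cite{GZ} found branched spheres for almost every multiple of the curvature, and for every multiple under a condition involving the Ricci tensor.

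In place of a limit at infinity we use the weaker condition
\begin{description}
\item[$\mathbf{(h_0)}$] $H$ is bounded, and $\sup_{|q|\le1}|H(p+q)-H(p)|\to0$ as $|p|\to\infty$.
\end{description}
Let $\bar H=\limsup_{|p|\to\infty}|H(p)|$ and $X=H^2(\S^2,\R^3)$. Consider the mountain pass level
$$
\bar c_H=\inf\Big\{\max_{[0,1]}\E_H\circ\gamma:\ \gamma\in C([0,1],X),\ \gamma(0)=0,\ \E_H(\gamma(1))<0\Big\}
$$
and the condition
\begin{equation}
\bar c_H<\frac{4\pi}{3\bar H^2}.\tag{$*$}
\end{equation}
When $\bar H=0$, it means that $\E_H$ takes a negative value. When $\bar H>0$, it holds for instance if $H>\bar H$ on a closed ball of radius $3/(2\bar H)$, as a path of concentric spheres shows. We shall see that $M_H\le1$ implies both $\mathbf{(h_0)}$ and $\bar c_H\le c_H$. Hence our first result contains the theorem of \cite{CM02}.

\begin{Theorem}\label{T1}
Let $H\in C^1(\R^3)$ satisfy $M_H\le1$ and $(*)$. Then $\E_H$ has a minimum on $\B_H$, equal to $c_H=\bar c_H$, and every minimizer is an immersion of $\S^2$.

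The constant $1$ is optimal. For every $M>1$ there is a smooth positive $H$ with $M_H\le M$ which satisfies the last two conditions in \eqref{CM} and has $\inf_{\B_H}\E_H=-\infty$.
\end{Theorem}

For existence alone, much less than a bound on $M_H$ is needed. Consider the condition
\begin{description}
\item[$\mathbf{(h_+)}$] there is $\theta>0$ such that, for every $p\in\R^3$,
$$
|p|H(p)>-1,\qquad |p|\big(H(p)+\nabla H(p)\cdot p\big)>\theta\big(|p|H(p)-1\big).
$$
\end{description}
For $\theta=1$ the second inequality reads $|p|\,\nabla H(p)\cdot p>-1$, which is the lower half of the bound in \eqref{CM}. Below, stability and Morse index refer to normal variations; see \eqref{Q}.

\begin{Theorem}\label{T2}
Let $H\in C^1(\R^3)$ satisfy $\mathbf{(h_0)}$, $\mathbf{(h_+)}$, $(*)$ and one of the conditions
$$
\mathrm{(a)}\ \liminf_{|p|\to\infty}\big(H^2-|\nabla H|\big)>0,\qquad
\mathrm{(b)}\ \limsup_{|p|\to\infty}|p|\,|\nabla H(p)\cdot p|<1 .
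$$
Then there is an immersed $H$-bubble of Morse index one with energy at most $\bar c_H$.
\end{Theorem}

Up to a change of sign, every $H$ satisfying \eqref{CM} is covered, with $\theta=1$ and (b). With (a) and small $\theta$, the theorem applies whenever $(*)$ holds and
$$
H\to H_\infty>0\ \text{ and }\ \nabla H\to0\ \text{ at infinity},\qquad\inf\partial_r(rH)>0 .
$$
No smallness is required here. An example is $H=1+a(1+q)^{-1/2}$, for any $a>0$ and any positive definite quadratic form $q$. This monotonicity is opposite to the one under which radial graphs are constructed in \cite{TW}.

Finally, we drop every condition on $\nabla H$.

\begin{Theorem}\label{T3}
Let $H\in C^1(\R^3)$ satisfy $\mathbf{(h_0)}$. The set of $\lambda>0$ such that $\lambda H$ satisfies $(*)$ is open. For almost every $\lambda$ in this set there is a $\lambda H$-bubble, with energy at most $\bar c_{\lambda H}$, which is either stable or immersed with Morse index one.
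\end{Theorem}

The proofs follow the scheme of Sacks and Uhlenbeck \cite{SU}. We use a fourth order perturbation, as in \cite{La,CZ}, and Struwe's monotonicity trick \cite{Stw}. The critical points we obtain separate the sublevel of the energy, in a sense close to Hofer's \cite{Ho}, and this property survives bubbling. It bounds the Morse index. It also lets us apply to a saddle point the surgery that Osserman \cite{Os}, Alt \cite{Alt} and Gulliver \cite{Gu} used to exclude branch points of minimizers. What remains is to bound the area as $\lambda\to1$. For Theorem \ref{T1} we show that the surface is almost tangent to the spheres $|p|=r$. For Theorem \ref{T2} we test the second variation with the positive part of the support function.

We do not know whether the exceptional set in Theorem \ref{T3} is always empty, or whether the minimizers in Theorem \ref{T1} are embedded. We do not claim that the bubbles in Theorems \ref{T2} and \ref{T3} have least energy.

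\section{The variational approach}

In this Section we fix the notation, study the mountain pass level when $M_H\le1$, and introduce separating critical points. Throughout, $H\in C^1(\R^3)$ is bounded.

\subsection{Notation and isoperimetric inequality}

We write $\hat p=p/|p|$ and $m_H(p)=\int_0^1H(sp)s^2\,ds$, so that $\div(m_H(p)p)=H$. For $u\in H^1\cap L^\infty(\S^2,\R^3)$ set
$$
\D(u)=\frac12\int|\nabla u|^2,\quad\A(u)=\int|u_x\wedge u_y|,\quad\V_H(u)=\int m_H(u)\,u\cdot u_x\wedge u_y .
$$
Then $\E_H=\D+2\V_H$. Also $\A\le\D$, with equality for conformal maps. We recall that
\begin{equation}\label{vol}
\V_H(u+h)-\V_H(u)=\int_0^1\!\!\int H(u+sh)\,h\cdot(u+sh)_x\wedge(u+sh)_y\,ds .
\end{equation}
In particular $\V_H(p+u)=\V_{H(p+\cdot)}(u)$ for $p\in\R^3$, and
\begin{equation}\label{volLip}
|\V_H(u+h)-\V_H(u)|\le2\|H\|_\infty\|h\|_\infty\big(\D(u)+\D(h)\big).
\end{equation}
Steffen's inequality \cite{Ste} states that $|\V_H(u)|\le C\|H\|_\infty\D(u)^{3/2}$. It gives $\bar c_H>0$.

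We use on $X$ the norm $\|u\|^2=\int_{\S^2}(|\Delta u|^2+|u|^2)$. The functional $\E_H$ is $C^2$ on $X$, and
\begin{multline}\label{hess}
d^2\E_H(u)[h,h]=\int|\nabla h|^2+2\int(\nabla H(u)\cdot h)\,h\cdot u_x\wedge u_y\\
+2\int H(u)\,h\cdot(h_x\wedge u_y+u_x\wedge h_y).
\end{multline}
Given a finite set $Z\subset\S^2$, there are smooth functions $0\le\eta_j\le1$, vanishing near $Z$, with $\eta_j\to1$ a.e.\ and $\int|\nabla\eta_j|^2\to0$. We call them \emph{logarithmic cut-offs}. By \eqref{vol}, \eqref{hess} and dominated convergence, replacing $h$ by $\eta_jh$ changes $\E_H(u+th)$ and $d^2\E_H(u+th)[h,h]$ by $o(1)$. This is uniform for $|t|\le1$ and for $h$ in a bounded subset of a finite dimensional subspace of $X$.

We need the following known facts.
\begin{itemize}
\item A solution of the system in \eqref{pb} on $\S^2$ minus a finite set, with finite Dirichlet integral, is a weak solution on $\S^2$. Such solutions are continuous \cite{Ri}, hence of class $W^{3,q}$ for all $q<\infty$, and conformal.
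\item Every $H$-bubble has $\D(\omega)\ge4\pi/\|H\|_\infty^2$, by Willmore's inequality. There are no $0$-bubbles. For a constant $H\ne0$ the bubbles are coverings of round spheres, with energy at least $4\pi/(3H^2)$ \cite{BC}.
\item An $H$-bubble satisfies $(\omega_z)_{\bar z}=iH(\omega)\,\omega_{\bar z}\wedge\omega_z$, a linear system for $\omega_z$ with $C^1$ coefficients. By the similarity principle, in a coordinate centered at any given point,
\begin{equation}\label{branch}
\omega_z=z^{k-1}\Phi(z),\qquad k\ge1,\quad\Phi\in C^{1,\alpha},\quad\Phi(0)\ne0 .
\end{equation}
The point is a branch point if $k\ge2$. In particular the normal $n=-\omega_x\wedge\omega_y/|\omega_x\wedge\omega_y|$ is $C^{1,\alpha}$ on $\S^2$.
\end{itemize}
For an $H$-bubble $\omega$ we denote by $d\sigma$, $\nabla^\omega$ and $\II$ its area element, intrinsic gradient and second fundamental form. We set $r=|\omega|$ and $\phi=\omega\cdot n$. Functions on $\R^3$ are evaluated at $\omega$. For every $C^1$ vector field $Y$,
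\begin{equation}\label{first}
\int\div_\omega Y\,d\sigma=2\int H\,Y\cdot n\,d\sigma .
\end{equation}
Taking $Y(p)=p$ gives $\A(\omega)=\int H\phi\,d\sigma$. Since $\V_H(\omega)=-\int m_H\phi\,d\sigma$, we obtain
\begin{equation}\label{b}
3\E_H(\omega)=\int(1+b\,\hat\omega\cdot n)\,d\sigma,
\end{equation}
where
$$
b(p)=2|p|\big(H(p)-3m_H(p)\big)=\frac2{|p|^2}\int_0^{|p|}t^3\,\partial_rH(t\hat p)\,dt .
$$
The \emph{Morse index} of $\omega$ is the index on $H^1(\S^2)$ of the form
\begin{equation}\label{Q}
\Q(f)=\int\Big(|\nabla^\omega f|^2-\big(|\II|^2+2\nabla H\cdot n\big)f^2\Big)d\sigma .
\end{equation}
We call $\omega$ \emph{stable} if the index is zero. Note that $|\II|^2d\sigma=|\nabla n|^2dx\,dy$ has bounded density on $\S^2$.

\subsection{The mountain pass level}

The next lemma extends to $M_H=1$ the study of radial paths in \cite{CM02}.

\begin{Lemma}\label{Lray}
Let $H\in C^1(\R^3)$ satisfy $M_H\le1$.
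\begin{description}
\item[$(i)$] There is $\hat H\in C^0(\S^2)$ with $|H(p)-\hat H(\hat p)|\le1/|p|$. Moreover $\mathbf{(h_0)}$ holds and $\bar c_H\le c_H$.
\item[$(ii)$] Assume $(*)$. Then $\hat H\not\equiv0$. For $\omega\in\B_H$, the function $f(s)=\E_H(s\omega)$ is nondecreasing on $[0,1]$, nonincreasing on $[1,\infty)$, and tends to $-\infty$. One has $f''(1)<0$ unless $|\omega|$ is constant. Finally, $c_H\le\E_H(\omega)$.
\end{description}
\end{Lemma}

\begin{proof}
Integrating $|\partial_rH|\le r^{-2}$ along rays gives $\hat H$ and $\mathbf{(h_0)}$. For $u\in X$ let $f(s)=\E_H(su)$ and
$$
g(s)=\frac{f'(s)}{s^2}=\frac2s\D(u)+2\int H(su)\,u\cdot u_x\wedge u_y .
$$
Since $2|\hat u\cdot u_x\wedge u_y|\le|\nabla u|^2-|\nabla|u||^2$, the bound $M_H\le1$ yields
$$
s^2g'(s)\le-\int|\nabla|u||^2 .
$$
Suppose that $|u|$ is not constant. If $g>0$ everywhere, then $g(s)\ge C/s$ with $C>0$, and $f\to+\infty$. Otherwise $g$ has a negative upper bound for large $s$, and $f\to-\infty$. This proves $\bar c_H\le c_H$.

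If $\hat H\equiv0$, then $|m_H(p)p|\le1/2$. Hence $\E_H\ge0$ and $(*)$ fails.

For $u=\omega\in\B_H$ we have $g(1)=0$. This gives the claims on $f$ when $|\omega|$ is not constant. If $|\omega|\equiv r_0$, then $\omega$ covers the sphere $|p|=r_0$, with $\phi=\pm r_0$, and $H=\pm1/r_0$ on that sphere. Hence $\pm\hat H\ge0$ and $g(\infty)=-2\int\hat H\phi\,d\sigma<0$. Again $f\to-\infty$.

Fix $s_0$ with $f(s_0)<0$. Logarithmic cut-offs at $\infty$ and smoothing give $u_j\in C_c^\infty(\R^2,\R^3)$ with $\E_H(su_j)\to f(s)$ uniformly on $[0,s_0]$. For large $j$, the monotonicity of $g$ for $u_j$ shows that $\E_H(su_j)<0$ for all $s\ge s_0$. Thus $c_H\le f(1)$.
\end{proof}

\subsection{Separating critical points}

Let $u$ be a critical point of $I\in C^2(X)$. We call $\psi\in X$ a \emph{descent direction} at $u$ if
$$
d^2I(u+t\psi)[\psi,\psi]<0\quad\text{for }|t|\le1 .
$$
We call $u$ \emph{separating} if, for every descent direction $\psi$, the points $u+\psi$ and $u-\psi$ lie in different components of $\{I<I(u)\}$. A critical point with no descent direction is separating.

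The following comparison goes back to Ejiri and Micallef \cite{EM}; see also \cite{CZ,GZ}.

\begin{Lemma}\label{Lindex}
An unstable $H$-bubble has a descent direction for $\E_H$. A separating $H$-bubble has Morse index at most one.
\end{Lemma}

\begin{proof}
Let $B=d^2\E_H(\omega)$, which is continuous in the $H^1$ norm. Let $f\in C_c^\infty(\R^2)$ vanish near the branch points. Such functions are dense in $H^1(\S^2)$. Put $\Lambda=|\omega_x|^2$ and $q=n_z\cdot\omega_z$, so that $8|q|^2=\Lambda^2(|\II|^2-2H^2)$. The Cauchy transform gives a $C^1$ vector field $Z$ on $\S^2$, linear in $f$, with $Z_{\bar z}=-2f\bar q/\Lambda$. Then $h=fn+d\omega(Z)$ satisfies
$$
h_z\cdot\omega_z=fq+\tfrac12\Lambda\overline{Z_{\bar z}}=0 .
$$
For every $C^2$ map $u$ one has $d\E_H(u)[du(Z)]=4\Re\int(u_z\cdot u_z)Z_{\bar z}$. Differentiating at $\omega$ gives
$$
B[v,d\omega(Z)]=8\Re\int(v_z\cdot\omega_z)Z_{\bar z}\qquad\text{for all }v\in H^1 .
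$$
Hence $B[h,d\omega(Z)]=0$ and $B[fn,d\omega(Z)]=-2\int(|\II|^2-2H^2)f^2d\sigma$. By \eqref{hess},
$$
B[fn,fn]=\int\Big(|\nabla^\omega f|^2+\big(|\II|^2-4H^2-2\nabla H\cdot n\big)f^2\Big)d\sigma .
$$
Therefore $B[h,h]=\Q(f)$, and the index of $B$ on $X$ is at least that of $\Q$.

A small multiple of a negative direction of $B$ is a descent direction. If $B$ is negative definite on a plane, a small circle in this plane consists of descent directions. It joins $\omega+\psi$ to $\omega-\psi$ in $\{\E_H<\E_H(\omega)\}$, so $\omega$ is not separating.
\end{proof}

\section{Approximating problems}

For $\mu>0$ and $\epsilon\ge0$ let
$$
I_{\mu,\epsilon}(u)=\mu\D(u)+2\V_H(u)+\frac\epsilon2\|u\|^2 .
$$
Let $c(\mu,\epsilon)\in(0,+\infty]$ be its mountain pass level, defined like $\bar c_H$. It is nondecreasing in each variable. It is also upper semicontinuous, because a path which is admissible for $(\mu,\epsilon)$ is admissible for nearby parameters. Note that $\bar c_{\lambda H}=\lambda\,c(1/\lambda,0)$.

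\begin{Lemma}\label{Lapprox}
Suppose that $c(\cdot,0)$ is finite near $1$ and differentiable at $1$. Then there are $\mu_n\to1$, $\epsilon_n\to0$ and separating critical points $u_n$ of $I_{\mu_n,\epsilon_n}$ such that $I_{\mu_n,\epsilon_n}(u_n)\to\bar c_H$ and
\begin{equation}\label{bounds}
0<\inf_n\D(u_n)\le\sup_n\D(u_n)<+\infty,\qquad\epsilon_n\|u_n\|^2\to0 .
\end{equation}
\end{Lemma}

The next result is proved in the Appendix. We shall also use it with $\epsilon_n=0$.

\begin{Proposition}\label{Pcomp}
Assume $\mathbf{(h_0)}$. Let $\mu_n\to1$ and $0\le\epsilon_n\to0$. Let $u_n$ be separating critical points of $I_{\mu_n,\epsilon_n}$ satisfying \eqref{bounds} and $\limsup I_{\mu_n,\epsilon_n}(u_n)\le c$, where $0<c<4\pi/(3\bar H^2)$. Then there is a separating $H$-bubble with energy at most $c$.
\end{Proposition}

A monotone function is differentiable almost everywhere. Applying these two results to $\lambda H$, and using upper semicontinuity, we obtain the following.

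\begin{Corollary}\label{Cae}
Assume $\mathbf{(h_0)}$. The set of $\lambda>0$ such that $\lambda H$ satisfies $(*)$ is open. For almost every $\lambda$ in it there is a separating $\lambda H$-bubble with energy at most $\bar c_{\lambda H}$.
\end{Corollary}

\subsection{Proof of Lemma \ref{Lapprox}}

Let $L=\partial_\mu c(1,0)+2$. For small $\tau>0$, upper semicontinuity gives $\kappa\in(0,1]$ with
$$
c(1+\tau,\kappa\tau)\le\bar c_H+(L-1)\tau .
$$
Set $G=\D+\frac\kappa2\|\cdot\|^2$. The mountain pass level $\beta(t)=c(1+t,\kappa t)$ of $\E_H+tG$ is nondecreasing. Hence there is $t\in(0,\tau)$ with $\beta'(t)<L$. Fix this $t$, and write $I=\E_H+tG$ and $\beta=\beta(t)$.

We claim that $I$ has a separating critical point $u$ with $I(u)=\beta$ and $G(u)\le L+1$. The lemma then follows on letting $\tau\to0$. Indeed $\epsilon\|u\|^2\le2\tau(L+1)$ for $\epsilon=\kappa t$, and the lower bound on $\D$ comes from $\bar c_H>0$ and Steffen's inequality.

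The quadratic part of $I$ is coercive on $X$. The map $d\V_H$ is compact, since $X$ embeds compactly in $W^{1,4}$. Thus bounded Palais--Smale sequences have convergent subsequences, and
$$
\K=\{u:\ dI(u)=0,\ I(u)=\beta,\ G(u)\le L+1\}
$$
is compact. Let $W_0$ be the component of $\{I<\beta\}$ containing $0$, and let $W_1$ be the union of the other components. By the definition of $\beta$, we have $\{I<0\}\subset W_1$.

Suppose that no $u\in\K$ is separating. Then each $u\in\K$ has a descent direction $\psi$ with $u\pm\psi$ in the same component $W$, and $u\in\overline W$. For $v$ near $u$, the function $s\mapsto I(v+s\psi)$ is concave on $[-1,1]$, and $v\pm\psi\in W$. This function is at most $I(v)$ on one of the two halves of the interval. So $I(v)<\beta$ implies $v\in W$.

Consequently $\K$ is the disjoint union of the compact sets $\K_i=\K\cap\overline{W_i}$, and $\K_i\cap\overline{W_{1-i}}=\emptyset$. Let $N_\delta$ denote an open $\delta$-neighborhood. For small $\delta$, the open sets
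$$
O_i=W_i\cup N_{2\delta}(\K_i)\qquad(i=0,1)
$$
are disjoint, and $G\le L+1$ within distance $\delta$ of $\{G\le L\}$. By compactness there is $a>0$ such that
$$
\|\nabla I\|\ge a\quad\text{on }\{|I-\beta|\le a,\ G\le L+1\}\setminus N_\delta(\K).
$$
Take $s>0$ so small that $Ls<a\min\{1,\delta\}$ and $\beta(t+s)<\beta+Ls$. Choose an admissible path $\gamma$ for $I+sG$ on which $I+sG\le\beta+Ls$. At the points of $\gamma$ where $I\ge\beta$ we have $G\le L$.

Move $\gamma$ for a time $\delta$ by the flow of $-\nabla I/\max\{a,\|\nabla I\|\}$. A trajectory which ends in $\{I\ge\beta\}$ stays in $\{|I-\beta|\le a,\ G\le L+1\}$. It must meet $N_\delta(\K)$, since otherwise $I$ would drop by at least $a\delta>Ls$. Hence it ends in $N_{2\delta}(\K)$. The deformed path therefore lies in $O_0\cup O_1$. It joins $0\in O_0$ to a point of $\{I<0\}\subset O_1$, which is impossible.\qed

\section{Absence of branch points}

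\begin{Proposition}\label{Pimm}
Let $\omega$ be an $H$-bubble. Suppose that, for some descent direction $\psi$, the maps $\omega\pm\psi$ lie in different components of $\{\E_H<\E_H(\omega)\}$. Then $\omega=\omega_0\circ R$, where $R$ is a nonconstant rational map and $\omega_0$ is an immersed $H$-bubble.
\end{Proposition}

The proof uses the parameter invariant functional $\F=\A+2\V_H\le\E_H$ and two lemmas. The first rests on a familiar reparametrization; compare \cite{CoM}.

\begin{Lemma}\label{Lrep}
Let $u_0,u_1\in X$ satisfy $\E_H(u_i)<c$. Suppose that they are joined by a polygonal path of Lipschitz maps on which $\F<c$. Then they lie in the same component of $\{\E_H<c\}\subset X$.
\end{Lemma}

\begin{proof}
After smoothing the vertices, we may assume that the path $u_s$ consists of smooth maps. Let $g_0$ be the round metric and $g_s$ the pull-back of the Euclidean metric by $u_s$. For $\tau\in(0,\infty]$, let $\Phi_{s,\tau}$ be the orientation preserving conformal diffeomorphism from $(\S^2,g_0)$ to $(\S^2,g_0+\tau^{-1}g_s)$ which fixes $0,1,\infty$. It depends continuously on $(s,\tau)$ in $C^\infty$ \cite{EE}, and $\Phi_{s,\infty}$ is the identity.

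If $a_1,a_2$ are the eigenvalues of $g_s$ with respect to $g_0$, then
\begin{align*}
\D(u_s\circ\Phi_{s,\tau})&=\frac12\int_{\S^2}\Big(a_1\sqrt{\tfrac{a_2+\tau}{a_1+\tau}}+a_2\sqrt{\tfrac{a_1+\tau}{a_2+\tau}}\Big)\\
&\le\min\Big\{\D(u_s),\ \int_{\S^2}\sqrt{(a_1+\tau)(a_2+\tau)}\Big\}.
\end{align*}
The last integral tends to $\A(u_s)$ uniformly as $\tau\to0$, and $\V_H$ is unchanged by $\Phi_{s,\tau}$. To obtain the required path, decrease $\tau$ from $\infty$ to a small value at $s=0$, move $s$ from $0$ to $1$, and let $\tau$ return to $\infty$.
\end{proof}

The second lemma is the local analysis of \cite{Os,Alt,Gu}, in the form we need. It uses the following theorem of Hartman and Wintner \cite{HW}. Let $\chi\in C^2$ solve $\div(a\nabla\chi)=a_0\chi$ near $0\in\mathbb C$, where $a\in C^1$ is symmetric, $a(0)$ is the identity, $a_0$ is continuous and $\chi(0)=0$. Then either $\chi\equiv0$ near $0$, or
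\begin{equation}\label{HW}
\chi_\zeta=\gamma\zeta^{l-1}+o(|\zeta|^{l-1})\qquad\text{for some }\gamma\ne0,\ l\ge1 .
\end{equation}

\begin{Lemma}\label{Lsurg}
Let $z_0$ be a branch point of an $H$-bubble $\omega$. One of the following holds.
\begin{description}
\item[$(i)$] Near $z_0$, $\omega$ is a branched covering of an embedded $C^2$ surface with mean curvature $H$.
\item[$(ii)$] For every small disc $U$ centered at $z_0$ there is a Lipschitz map $\tilde\omega$, equal to $\omega$ outside $U$, with $\F(\tilde\omega)<\F(\omega)$, $\A(\tilde\omega|_U)\le2\A(\omega|_U)$ and $\|\tilde\omega-\omega\|_\infty\le1$.
\end{description}
\end{Lemma}

\begin{proof}
By \eqref{branch}, after a rigid motion and a linear change of $z$, the function $w=\omega^1+i\omega^2$ satisfies
$$
w(0)=0,\qquad w_z=kz^{k-1}+O(|z|^k),\qquad w_{\bar z}=O(|z|^k),\qquad k\ge2 .
$$
Hence $\zeta=z(w/z^k)^{1/k}$ is a $C^1$ coordinate, in which $\omega=(\zeta^k,\varphi(\zeta))$. The slope $P=\nabla_w\varphi=-(n^1,n^2)/n^3$ is a $C^1$ function of $\zeta$ with $P(0)=0$. Since $\nabla_\zeta\varphi=k\bar\zeta^{k-1}P$, we have $\varphi\in C^2$. Each sheet solves
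$$
\div_wg(P)=2H(w,\varphi),\qquad g(P)=P/\sqrt{1+|P|^2}.
$$

Let $\varrho=e^{2\pi i/k}$ and $\chi(\zeta)=\varphi(\zeta)-\varphi(\varrho\zeta)$. Subtracting the equations of two sheets gives $\div_w(a\nabla_w\chi)=a_0\chi$, where $a_0$ is continuous in $\zeta$ and
$$
a=\int_0^1Dg\big(tP(\zeta)+(1-t)P(\varrho\zeta)\big)\,dt .
$$
Thus $a=\mathrm{Id}+O(|\zeta|^2)$ and $\nabla_\zeta a=O(|\zeta|)$. Passing to the variable $\zeta$ multiplies $a_0$ by $k^2|\zeta|^{2k-2}$. It also conjugates $a$ by a rotation whose gradient is $O(1/|\zeta|)$, so the new matrix is still $C^1$. The theorem of Hartman and Wintner applies.

If $\chi\equiv0$, then $\varphi$ is a $C^{1,1/k}$ function of $w$. It solves the equation weakly across $w=0$, so it is $C^2$, and $(i)$ holds.

Otherwise \eqref{HW} holds. Apply the implicit function theorem to $t^{-l}\chi(te^{i\vartheta})$. It gives an arc $\alpha(t)=te^{i\vartheta(t)}$, with $t\vartheta'(t)\to0$ as $t\to0$, on which $\chi=0$, and $\nabla\chi\ne0$ for $t>0$. So $\omega(\alpha(t))=\omega(\varrho\alpha(t))$, and the two sheets are transversal for $t>0$. An orientation preserving bi-Lipschitz change of variables sends $\alpha(t)$ to $(t,0)$ and $\varrho\alpha(t)$ to $(-t,0)$. In these variables $\omega(t,0)=\omega(-t,0)$ for small $t$.

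Fix a small $\ell>0$. Let $T$ be an orientation preserving piecewise affine homeomorphism of the closed first quadrant, equal to the identity outside the disc of radius $3\ell$, with
$$
T(0,y)=(\ell-y,0)\qquad\text{for }0\le y\le\ell .
$$
Extend $T$ by symmetry in both axes. The extension is two-valued on $\{0\}\times(-\ell,\ell)$, but $\omega$ agrees at the two values. Hence $\omega^*=\omega\circ T$ is Lipschitz, and it has the same area and volume as $\omega$.

Along $\{0\}\times(0,\ell)$, the map $\omega^*$ consists of two transversal half-sheets of mean curvature $H$. Their outer conormals satisfy $\nu_1+\nu_2\ne0$. Let $h$ be a Lipschitz variation supported near a point of this segment. The derivative of $\F(\omega^*+th)$ at $t=0$ is the integral of $h\cdot(\nu_1+\nu_2)$ along the common edge, which is negative for a suitable $h$. Then $\tilde\omega=\omega^*+th$ satisfies $(ii)$ for small $t>0$.
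\end{proof}

\subsection{Proof of Proposition \ref{Pimm}}

Let $c=\E_H(\omega)=\F(\omega)$. Suppose that Lemma \ref{Lsurg}$(ii)$ holds at some branch point $z_0$. By smoothing and a logarithmic cut-off, we may assume that $\psi$ is smooth and vanishes near $z_0$. This does not change the components containing $\omega\pm\psi$.

Let $U$ be the disc of radius $\rho$ centered at $z_0$, and take the corresponding $\tilde\omega$. Let $\eta$ be a cut-off equal to $1$ on $U$, supported in the disc of radius $2\rho$, with $|\nabla\eta|\le2/\rho$. For $u=\omega$ and $u=\tilde\omega$ consider the segments
$$
s\mapsto\omega(z_0)+(1-s\eta)\big(u-\omega(z_0)\big),\qquad0\le s\le1 .
$$
They have the same endpoint at $s=1$, so together they join $\omega$ to $\tilde\omega$. Along them the maps are uniformly bounded, and the disc of radius $2\rho$ carries area $O(\rho^2)$. Thus $\F$ changes by $O(\rho^2)$.

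For small $\rho$ this disc is disjoint from the support of $\psi$. Since $\F(\omega\pm\psi)<c$, we can join $\omega\pm\psi$ to $\tilde\omega\pm\psi$ within $\{\F<c\}$. Moreover, for $|t|\le1$,
$$
\F(\tilde\omega+t\psi)=\F(\omega+t\psi)+\F(\tilde\omega)-\F(\omega)<\E_H(\omega+t\psi)\le c .
$$
By Lemma \ref{Lrep}, $\omega+\psi$ and $\omega-\psi$ lie in the same component, a contradiction.

Hence Lemma \ref{Lsurg}$(i)$ holds at every branch point. We conclude with a quotient construction, as in \cite{GOR}. Let $\mathcal G$ be the space of germs of oriented embedded $C^2$ surfaces with mean curvature $H$, with the surfaces themselves as basic open sets. It is Hausdorff by unique continuation, and isothermal coordinates give it a complex structure. Assigning to $z$ the germ parametrized by $\omega$ at $z$ defines a nonconstant holomorphic map $R\colon\S^2\to\mathcal G$. Its image is a compact Riemann surface, which has genus zero by the Riemann--Hurwitz formula. The map $\omega_0$ sending each germ of this surface to its base point is an immersed $H$-bubble, and $\omega=\omega_0\circ R$.\qed

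\section{Proof of the main theorems}

We first prove Theorem \ref{T3}. The other two theorems then follow from area bounds which are uniform as $\lambda\to1$.

\subsection{Almost every multiple of $H$}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\omega$ be given by Corollary \ref{Cae}. By Lemma \ref{Lindex}, its index is at most one. If it is stable we are done. Otherwise it has a descent direction, and $\omega=\omega_0\circ R$ by Proposition \ref{Pimm}. Since $\E_{\lambda H}(\omega)=\deg R\cdot\E_{\lambda H}(\omega_0)$ and $\bar c_{\lambda H}>0$, we have $\E_{\lambda H}(\omega_0)\le\bar c_{\lambda H}$. Composing test functions with $R$ shows that $\omega_0$ has index at most one. So $\omega_0$ has the required properties.
\end{proof}

Now assume $\mathbf{(h_0)}$ and $(*)$. By Corollary \ref{Cae} there are $\lambda_n\uparrow1$ and separating $\lambda_nH$-bubbles $\omega_n$ with $\limsup\E_{\lambda_nH}(\omega_n)\le\bar c_H$. They are separating critical points of $I_{1/\lambda_n,0}$, and $\D(\omega_n)=\A(\omega_n)\ge4\pi/\|H\|_\infty^2$. Proposition \ref{Pcomp} therefore gives
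\begin{equation}\label{reduce}
\sup_n\A(\omega_n)<+\infty\ \Longrightarrow\ \text{there is a separating $\omega\in\B_H$ with }\E_H(\omega)\le\bar c_H .
\end{equation}

\subsection{Case $M_H\le1$}

For $M_H<1$ the area bound follows at once from \eqref{b}. The endpoint needs a further argument.

\begin{Lemma}\label{Larea1}
Let $M_H\le1$, $\hat H\not\equiv0$ and $C_0>0$. The $\lambda H$-bubbles with $\lambda\in[\frac12,1]$ and $\E_{\lambda H}\le C_0$ have uniformly bounded area.
\end{Lemma}

\begin{proof}
All constants depend only on $H$ and $C_0$. Write $\A=\A(\omega)$ and $s=\hat\omega\cdot n$. We have $r^2|\partial_rH|\le1$ everywhere, and $r^2|\partial_rH|\le1/2$ near the origin. Hence, for some $\delta>0$,
$$
|b|\le1-\frac\delta{1+r^2},\qquad r|\partial_rb|\le4 .
$$
By \eqref{b}, $\int(1+\lambda bs)\,d\sigma\le3C_0$. The integrand is at least $1-|s|$ and at least $1-|b|$. By the Cauchy--Schwarz inequality,
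\begin{equation}\label{tilt}
\int\Big(\sqrt{1-s^2}+\frac1{1+r}\Big)d\sigma\le C\sqrt\A .
\end{equation}

Let $F$ and $\partial_rF$ be continuous on $\R^3$, with $F=0$ near the origin and $|F|+r|\partial_rF|\le C$. Let $\langle F\rangle(r)$ be the mean of $F$ over $|p|=r$. We claim that
\begin{equation}\label{avg}
\int\big(F-\langle F\rangle\big)s\,d\sigma=O(\sqrt\A).
\end{equation}
By approximation we may take $F$ smooth. For each $r$, let $v(r,\cdot)$ be the zero mean solution of
$$
\Delta_{\S^2}v=(2+r\partial_r)\big(F-\langle F\rangle\big)
$$
on the unit sphere. The gradient of the Green function of $\S^2$ is integrable, so the field $Y=\nabla_{\S^2}v$ is bounded by a constant. It is orthogonal to $\hat p$, and $(F-\langle F\rangle)\hat p-Y$ is divergence free on $\R^3$. The integral in \eqref{avg} thus equals $\int Y\cdot n\,d\sigma$. Since $|Y\cdot n|\le C\sqrt{1-s^2}$, the claim follows from \eqref{tilt}.

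Let $\chi(r)$ be smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Set $\beta=\chi\langle b\rangle$ and $J=\int\beta s\,d\sigma$. From \eqref{tilt}, and \eqref{avg} with $F=\chi b$, we get
$$
\A+\lambda J\le3C_0+C\sqrt\A .
$$
Choose $f\in C^\infty(\S^2)$ with $\langle f\hat H\rangle\ne0$. The field $\beta(r)f(\hat p)\hat p$ has derivative $O(1/(1+r))$. So \eqref{first} and \eqref{tilt} give $\int Hf\beta s\,d\sigma=O(\sqrt\A)$. By Lemma \ref{Lray}$(i)$ and \eqref{tilt}, we may replace $H$ by $\hat H$ here. Then \eqref{avg} with $F=\beta f\hat H$ gives $\langle f\hat H\rangle J=O(\sqrt\A)$. Therefore $\A\le3C_0+C\sqrt\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{Lray} and \ref{Larea1}, with \eqref{reduce}, give an $H$-bubble of energy at most $\bar c_H$. By Lemma \ref{Lray}, every $\omega\in\B_H$ satisfies $\bar c_H\le c_H\le\E_H(\omega)$. Hence $\min_{\B_H}\E_H=c_H=\bar c_H$.

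Let $\omega$ be any minimizer. We show that $\omega=\omega_0\circ R$ with $\omega_0$ immersed. This is clear if $|\omega|$ is constant. Otherwise, by Lemma \ref{Lray}, $\psi=t\omega$ is a descent direction for small $t>0$. Within $\{\E_H<\bar c_H\}$, the ray through $\omega$ joins $\omega-\psi$ to $0$, and joins $\omega+\psi$ to a map of negative energy. By the definition of $\bar c_H$, the maps $\omega\pm\psi$ lie in different components. So Proposition \ref{Pimm} applies.

Now $c_H=\deg R\cdot\E_H(\omega_0)\ge\deg R\cdot c_H$. Thus $\deg R=1$ and $\omega$ is an immersion. Optimality is proved in Example \ref{Ex}.
\end{proof}

\subsection{One-sided case}

\begin{Lemma}\label{Larea2}
Assume $\mathbf{(h_+)}$ and let $0<\lambda\le1$. Then every $\lambda H$-bubble is unstable. Assume also {\rm(a)} or {\rm(b)}, and let $C_0>0$. Then, for $\lambda$ close to $1$, the $\lambda H$-bubbles with index one and $\E_{\lambda H}\le C_0$ have uniformly bounded area.
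\end{Lemma}

\begin{proof}
Set $K(p)=H(p)+\nabla H(p)\cdot p$. By $\mathbf{(h_+)}$, the continuous function
$$
\delta(p)=\min\big\{1,\ 1+|p|H,\ 1-|p|(H-K/\theta)\big\}
$$
is positive. Use $|\phi|\le r$, and treat the cases $\phi\le0$ and $\phi>0$ separately. This gives
\begin{equation}\label{point}
\delta\le1-\lambda H\phi+\frac\lambda\theta K\phi_+ .
\end{equation}
The Codazzi equations give $\Delta_\omega n=-|\II|^2n+2\lambda\nabla^\omega H$, and hence
$$
\Delta_\omega\phi+\big(|\II|^2+2\lambda\nabla H\cdot n\big)\phi=2\lambda K .
$$
Since $\phi\in C^1(\S^2)$, this holds weakly across the branch points. Test it with $\eta^2\phi_+$, where $\eta=\eta(r)$ is Lipschitz. We get
$$
\Q(\eta\phi_+)=\int\big(|\nabla^\omega\eta|^2\phi_+^2-2\lambda\eta^2K\phi_+\big)d\sigma .
$$
Testing the equation of $\omega$ with $\eta^2\omega$ gives
$$
\int\eta^2(1-\lambda H\phi)\,d\sigma=-\int\eta\eta'r|\nabla^\omega r|^2d\sigma .
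$$
Combining these identities with \eqref{point}, we obtain
\begin{equation}\label{key}
\int\eta^2\delta\,d\sigma\le\int\Big(|\eta\eta'|r+\frac{\eta'^2r^2}{2\theta}\Big)d\sigma-\frac1{2\theta}\Q(\eta\phi_+).
\end{equation}
For $\eta\equiv1$ this gives $\Q(\phi_+)<0$, so $\omega$ is unstable.

Now let $\omega$ have index one, and let $e_1>0$ be the first eigenfunction of $\Q$ in $L^2(\S^2)$. Let $f\ge0$ be Lipschitz. By Hersch's lemma \cite{He}, there is a conformal diffeomorphism $\Phi$ of $\S^2\subset\R^3$ with $\int_{\S^2}fe_1\Phi=0$. Hence
\begin{equation}\label{hersch}
0\le\sum_{i=1}^3\Q(f\Phi_i)=\Q(f)+\int f^2|\nabla\Phi|^2\le\Q(f)+8\pi\|f\|_\infty^2 .
\end{equation}

We claim that there are constants $R_1\ge1$ and $C$, independent of $\omega$ and $\lambda$, such that
\begin{equation}\label{far}
\A(\omega)\le C\big(1+\sigma\{r\le R_1\}\big).
\end{equation}
Under (b) this follows from \eqref{b}, because $\limsup_{|p|\to\infty}|b|<1$. Under (a), recall that $|\II|^2\ge2\lambda^2H^2$. For $\lambda$ close to $1$ we then have $|\II|^2+2\lambda\nabla H\cdot n\ge a>0$ on $\{r\ge R_1-1\}$, with $a$ and $R_1$ fixed. Using \eqref{hersch} with $f=\min\{1,(r-R_1+1)_+\}$ gives
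$$
a\,\sigma\{r\ge R_1\}\le\sigma\{r\le R_1\}+8\pi ,
$$
which proves \eqref{far}.

For $\rho\ge R_1$ take $\eta=\min\{1,(2-r/\rho)_+\}$ in \eqref{key}. By \eqref{hersch}, $-\Q(\eta\phi_+)\le32\pi\rho^2$. Since $\delta$ has a positive minimum on $\{|p|\le R_1\}$, \eqref{far} yields
$$
\A(\omega)\le C_1\big(\rho^2+\sigma\{\rho<r<2\rho\}\big),
$$
with $C_1$ independent of $\rho$. Fix an integer $N\ge2C_1$. For one of the values $\rho=2^jR_1$, $0\le j<N$, we have $\sigma\{\rho<r<2\rho\}\le\A(\omega)/N$. Hence $\A(\omega)\le2C_14^NR_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The bubbles $\omega_n$ in \eqref{reduce} have index one, by Lemmas \ref{Lindex} and \ref{Larea2}. So their areas are bounded, and there is a separating $H$-bubble with energy at most $\bar c_H$. It is unstable. As in the proof of Theorem \ref{T3}, it covers an immersed $H$-bubble with energy at most $\bar c_H$ and index at most one. This bubble is unstable too, by Lemma \ref{Larea2}.
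\end{proof}

A radial curvature shows that the constant in Theorem \ref{T1} cannot be increased.

\begin{Example}\label{Ex}
Given $M>1$, fix $a\in(1,M)$ and let
$$
H(p)=\epsilon+a(1+|p|^2)^{-(1+\delta)/2}.
$$
Then $M_H\le a(1+\delta)\le M$ for small $\delta\ge0$. Let $\omega^0$ be the inverse stereographic projection, oriented so as to be a $1$-bubble, and let
$$
e(r)=\E_H(r\omega^0)=4\pi r^2-8\pi\int_0^rH(t)t^2\,dt .
$$
For $\epsilon=\delta=0$ we have $e(r)\to-\infty$. So we can fix $r_1$ and a small $\delta>0$ such that $e(r_1)<0$ when $\epsilon=0$. For these parameters $e(r)\to+\infty$. So we can fix $r_2>r_1$ and a small $\epsilon>0$ such that $e(r_1)<0<e(r_2)$.

Then $e$ has a negative minimum on $[0,r_2]$, at an interior point $r_*$, and $r_*H(r_*)=1$. The maps $z\mapsto r_*\omega^0(z^d)$ are $H$-bubbles, with energy $d\,e(r_*)\to-\infty$ as $d\to\infty$.

On the other hand $H>\epsilon=H_\infty$, so $\max e<4\pi/(3\epsilon^2)$. For logarithmic cut-offs $\eta_j$ at $\infty$, we have $\E_H(s\eta_j\omega^0)\to e(s)$ uniformly on $[0,2/\epsilon]$. For $s\ge2/\epsilon$ and large $j$ we have $\E_H(s\eta_j\omega^0)\le\E_\epsilon(s\eta_j\omega^0)<0$. Thus $c_H<4\pi/(3H_\infty^2)$.
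\end{Example}

\appendix
\section{Appendix: convergence of approximating solutions}

We prove Proposition \ref{Pcomp} by a bubble tree construction of the usual kind \cite{BC,Pa}. We pass to subsequences without further mention. Note that \eqref{bounds} implies $\epsilon_n\|u_n\|_\infty\to0$.

\subsection{Local estimates}

\begin{Lemma}\label{Lloc}
In a stereographic chart, let $v_n(z)=u_n(a_n+r_nz)$, with $a_n$ bounded and $0<r_n\le1$. Suppose that $\nabla v_n$ is locally uniformly bounded on $\R^2\setminus Z$, where $Z$ is finite. Then there are $p_n\in\R^3$ such that
$$
v_n-p_n\to\omega\ \text{ in }C^1_{loc}(\R^2\setminus Z),\qquad H(p_n+\cdot)\to H_*\ \text{ locally uniformly.}
$$
Either $p_n=0$ and $H_*=H$, or $H_*$ is a constant with $|H_*|\le\bar H$. The limit $\omega$ is constant or an $H_*$-bubble. In the latter case $\epsilon_n/r_n^2\to0$.
\end{Lemma}

\begin{proof}
Let $r_n^2\sigma_n|dz|^2$ be the round metric in the variable $z$. The factor $\sigma_n$ is locally bounded above and away from zero. Put $w_n=\sigma_n^{-1}\Delta v_n$ and $\tau_n=\epsilon_n/r_n^2$. The Euler--Lagrange equation reads
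\begin{equation}\label{EL}
\mu_n\sigma_nw_n-\tau_n\Delta w_n=f_n:=2H(v_n)(v_n)_x\wedge(v_n)_y+\epsilon_nr_n^2\sigma_nv_n .
\end{equation}
Here $f_n$ is locally bounded off $Z$, and $\tau_n\int\sigma_n|w_n|^2\le\epsilon_n\|u_n\|^2\to0$. Testing with $\eta^2w_n$, for $\eta\in C_c^\infty(\R^2\setminus Z)$, gives
$$
\mu_n\int\sigma_n\eta^2|w_n|^2\le\int\eta^2f_n\cdot w_n+\tau_n\int|\nabla\eta|^2|w_n|^2 .
$$
So $w_n$ is bounded in $L^2_{loc}$. On a disc where $|f_n|\le C\mu_n\sigma_n$, the functions $(\pm w_n^i-C)_+$ are subharmonic by \eqref{EL}. Hence $w_n$ is locally bounded, and $\nabla v_n$ is precompact in $C^0_{loc}$.

Fix $z_*\notin Z$. Take $p_n=0$ if $v_n(z_*)$ is bounded, and $p_n=v_n(z_*)$ otherwise. The statement on $H_*$ follows from $\mathbf{(h_0)}$. If $\tau_n$ stays away from $0$, then $w_n\to0$ in $L^2_{loc}$. In that case $\omega$ is harmonic with finite Dirichlet integral, hence constant. If $\tau_n\to0$, we pass to the limit in \eqref{EL} in the sense of distributions and remove the singularities.
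\end{proof}

\subsection{Passing to the limit: proof of Proposition \ref{Pcomp}}

\emph{Step 1: concentration points.} We select points $z_n^i$ and scales $\delta_n^i\to0$ inductively, using the round metric. Let $d_n$ be the distance to the points already chosen, with $d_n\equiv1$ at the start. If $\max d_n|\nabla u_n|$ is bounded, stop. Otherwise let the next point $z_n^i$ be a maximum point, and set $\delta_n^i=1/|\nabla u_n(z_n^i)|$.

Then $d_n(z_n^i)/\delta_n^i\to\infty$. For every $R$, we have $\delta_n^i|\nabla u_n|\le1+o(1)$ within distance $R\delta_n^i$ of $z_n^i$. So Lemma \ref{Lloc} gives a nonconstant limit at this scale. For $j<i$ we also have $\operatorname{dist}(z_n^i,z_n^j)/\delta_n^j\to\infty$, since $d_n|\nabla u_n|$ is bounded within distance $R\delta_n^j$ of $z_n^j$.

The selected discs are thus asymptotically disjoint, and each carries Dirichlet integral at least $4\pi/\|H\|_\infty^2$ in the limit. The process therefore stops. If no point is selected, $\nabla u_n$ is uniformly bounded. Otherwise choose the chart so that the $z_n^i$ stay bounded. Then $\nabla u_n$ is bounded near $\infty\in\S^2$, and on bounded sets
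\begin{equation}\label{grad}
|\nabla u_n(z)|\le\frac C{\min_i(|z-z_n^i|+\delta_n^i)} .
\end{equation}

\emph{Step 2: the tree.} A \emph{frame} is either the top frame $(a_n,r_n)=(0,1)$, or a sequence $(a_n,r_n)$ with $a_n=z_n^i$ for some $i$ and $\delta_n^i\le r_n\to0$. For a frame $F$, let $Z_F$ be the set of finite limits of $(z_n^j-a_n)/r_n$, over those $j$ with $\delta_n^j/r_n\to0$. By \eqref{grad}, Lemma \ref{Lloc} gives a limit $\omega_F$ off $Z_F$, with curvature $H_F$. For the top frame the convergence holds near $\infty$ as well.

Suppose that two frames $F'$ and $F$ have $|a_n'-a_n|=O(r_n)$. We call them equivalent if $r_n'/r_n$ has a limit in $(0,\infty)$. We write $F'\prec F$ if $r_n'/r_n\to0$; in that case $\lim(a_n'-a_n)/r_n\in Z_F$. Inequivalent frames describe asymptotically disjoint regions. So only boundedly many of them have nonconstant limits.

Choose a maximal family of inequivalent frames with nonconstant limits, so that no subsequence admits a further one. This family is not empty. Indeed, if Step 1 selects no point, the convergence is in $C^1(\S^2)$ and $\inf\D(u_n)>0$. Add to the family the top frame, the frames $(z_n^i,\delta_n^i)$, and the frames $(z_n^i,|z_n^i-z_n^j|)$ with $i\ne j$ and $|z_n^i-z_n^j|\to0$. Keep one frame in each equivalence class.

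The resulting finite set is a tree under $\prec$. The children of $F$ correspond bijectively to the points of $Z_F$. Indeed, if two children gave the same point, the frame defined by the distance of their centers would lie between them and $F$.

For $R$ large and fixed, and $n$ large, $\S^2$ is tiled by the \emph{bodies}
$$
\{|z-a_n|\le Rr_n\}\setminus\bigcup_{F'\text{ child of }F}\{|z-a_n'|<r_n/R\}
$$
and the \emph{necks} $\{Rr_n'\le|z-a_n'|\le r_n/R\}$, where $F'$ is a child of $F$. For the top frame, the first disc is replaced by $\S^2$. We claim that
\begin{equation}\label{neck}
\varepsilon(R):=\limsup_n\ \sup_{\text{necks}}|z-a_n'|\,|\nabla u_n(z)|\to0\qquad\text{as }R\to\infty .
\end{equation}
Otherwise there are radii $r_n'\ll s_n\ll r_n$ such that $s_n|\nabla u_n|$ stays away from $0$ at some point of the circle $|z-a_n'|=s_n$. The frame $(a_n',s_n)$ lies strictly between $F'$ and its parent. It is therefore not equivalent to a member of the tree. In particular no $z_n^j$ is at distance comparable to $s_n$ from $a_n'$. So its limit has nonzero gradient somewhere on the unit circle. This contradicts maximality.

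\emph{Step 3: the energy.} On each neck, replace $u_n$ by its mean over the circles centered at $a_n'$, interpolating with $u_n$ on the two extreme dyadic annuli. The new map $\tilde u_n$ satisfies $\D(\tilde u_n)\le C$ and $\limsup\|\tilde u_n-u_n\|_\infty\le C\varepsilon(R)$. By \eqref{volLip},
$$
\limsup_n|\V_H(\tilde u_n)-\V_H(u_n)|\le C\varepsilon(R).
$$
On the middle part of each neck, $\tilde u_n$ is constant on circles, so its Jacobian vanishes. Hence $\V_H(\tilde u_n)=\sum_F\V_H(u_n^F)$. Here $u_n^F$ equals $\tilde u_n$ on the body of $F$ and on the adjacent dyadic annuli, and is constant on each complementary disc.

After rescaling and subtracting $p_n$, the map $u_n^F$ converges in $H^1\cap L^\infty$. Its limit is $\omega_F$, made constant in the same way near the punctures. As $R\to\infty$, this limit tends to $\omega_F$ in $H^1\cap L^\infty$. By \eqref{neck} it follows that $\V_H(u_n)\to\sum_F\V_{H_F}(\omega_F)$. Also $\liminf\D(u_n)\ge\sum_F\D(\omega_F)$. Therefore
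$$
\sum_F\E_{H_F}(\omega_F)\le c .
$$
Since $c>0$, some nonconstant $\omega=\omega_F$ has $\E_{H_F}(\omega)\le c<4\pi/(3\bar H^2)$. This excludes a constant curvature $H_F$ with $|H_F|\le\bar H$. So $p_n=0$, and $\omega$ is an $H$-bubble.

\emph{Step 4: $\omega$ is separating.} Suppose not. Then there are a descent direction $\psi$ and a polygonal path $h_s$ from $-\psi$ to $\psi$ with $\E_H(\omega+h_s)<\E_H(\omega)$. By smoothing and logarithmic cut-offs, we may assume that $\psi$ and the vertices belong to $C_c^\infty(\R^2\setminus Z_F,\R^3)$.

Set $h_s^n(z)=h_s((z-a_n)/r_n)$, and define $\psi^n$ likewise. By Lemma \ref{Lloc}, $\epsilon_n\|h_s^n\|^2\le C\epsilon_n/r_n^2\to0$. Write $I_n=I_{\mu_n,\epsilon_n}$. Using \eqref{bounds}, \eqref{vol}, \eqref{hess} and the $C^1$ convergence on the supports, we obtain
\begin{align*}
I_n(u_n+h_s^n)-I_n(u_n)&\to\E_H(\omega+h_s)-\E_H(\omega),\\
d^2I_n(u_n+t\psi^n)[\psi^n,\psi^n]&\to d^2\E_H(\omega+t\psi)[\psi,\psi],
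\end{align*}
uniformly in $s$ and in $|t|\le1$. For large $n$, $\psi^n$ is thus a descent direction at $u_n$, and the maps $u_n\pm\psi^n$ are joined in $\{I_n<I_n(u_n)\}$. This is impossible, because $u_n$ is separating.\qed

\end{document}
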